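# Ideal Weyl semimetals of arbitrary chirality in a multilevel optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplest Weyl semimetal has a Fermi surface made of two points. Optical Raman lattices have produced its band structure with nodes of unit charge, and crystal symmetry can protect twofold nodes only up to charge four. Here we show that adding frequency tones to one beam of the existing Raman lattice gives a single pair of nodes of charges $\pm n$, for any $n$. Within the lowest orbital band, the node count and the charges are exact at every lattice depth and Raman strength. We then treat the continuum Hamiltonian with all bands retained. At weak Raman coupling we prove that its Fermi surface is exactly the two nodes, with no further fields for $n\le2$, and with extra levels and weak compensating couplings for every $n$. We also show how two-dimensional images reveal the charge.

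*Introduction.*—A Weyl node is a monopole of Berry curvature, whose charge counts the Fermi arcs and chiral Landau levels attached to it [1]. The charges in a lattice sum to zero [2], so a semimetal needs at least two nodes. We speak of an ideal Weyl semimetal (IWSM) of charge $n$ when the whole Fermi surface consists of two twofold band touchings, of charges $+n$ and $-n$. Lu, Wang and Liu designed an optical Raman lattice for $n=1$, supported by a tight-binding model and numerical band structures [3]. Its bands were then observed with $^{87}$Rb [4]. A driven version with eight unit nodes and nonzero net chirality has since been proposed [5].

Higher charges are usually sought through crystal symmetry, which allows $n\le4$ for twofold nodes [6,7]. A recent classification gives tight-binding models of single pairs for all four values [8]. For cold atoms there are proposals for double-Weyl lattices [9], for triple-Weyl nodes in spin-1 superfluids [10], and for two-dimensional bands of higher Chern number [11,12]. Any charge can be written into a two-band model by hand, using long-range hopping. In low-energy theories it also arises from a chain of coupled cones, as in rhombohedral graphene [13] and its Weyl analogue [14]. We borrow this chain idea.

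Two difficulties remain. A laser scheme must produce the high charge without extra nodes or pockets anywhere in the Brillouin zone. The result must also survive the higher orbital bands. For continuum operators, Lyman and Weinstein recently proved the existence and stability of a pair of unit nodes [15], but their theorems are local in momentum and do not determine the Fermi surface. In this article we address both difficulties for every $n$. To our knowledge, this is the first Raman-lattice scheme for a single pair with $n>4$, and the first proof of an IWSM of any charge in a continuum Hamiltonian. All proofs are in the Supplementary Material.

*The model.*—We keep the beam geometry of Ref. [3] and its ratio of lattice depths, $V_z=2V_0$. Energies are in units of the recoil energy $E_r$. The coordinates follow the checkerboard axes and are scaled to period $\pi$. The spin-independent Hamiltonian is
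$$H_0=\tfrac12h_x+\tfrac12h_y+h_z,\qquad h_x=-\partial_x^2-s\cos^2x,\qquad s=V_z/E_r>0 .$$

We replace the two spin states by a ladder of Zeeman sublevels. The nonlinear Zeeman shift separates the transitions, so each link can be driven by its own tone on the $z$ beam, as in synthetic lattices [16]. In the rotating-wave approximation,
$$\mathcal H=\sum_j(H_0+\delta_j)|j\rangle\langle j|+\sum_jM_j\big[W_{\chi_j}(\mathbf r)\,|j-1\rangle\langle j|+{\rm H.c.}\big].\tag{1}$$
The tones set the detunings $\delta_j$ and the amplitudes $M_j>0$. Each tone also selects one of two Raman potentials (Sec. I A),
$$W_1=(\sin x\cos y-i\cos x\sin y)\cos z,\qquad W_0=\cos x\cos y\cos z .\tag{2}$$

The levels are $j=-T,\dots,L+T$, and the minimal scheme has $T=0$.

- For odd $n$, take $L=n$ and $\chi_j=1$ on every link.
- For even $n$, take $L=n+1$ and $\chi_j=1$ on every link except the middle one, which has $\chi_{(L+1)/2}=0$.

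There are $2N=L+1+2T$ levels, and we fill $N$ bands. All levels other than $0$ and $L$ are called spectators. We define $\ell_0=0$ and $\ell_j-\ell_{j-1}=\chi_j$, so that $\ell_L=n$. The case $n=1$, $T=0$ is the Hamiltonian of Ref. [3].

*The IWSM of charge $n$.*—Both potentials in Eq. (2) change sign under each primitive translation. Level $j$ therefore carries Bloch momentum $\mathbf q+j\mathbf Q$, where $\mathbf Q=(\pi,\pi,\pi)$. Let $e(q)$ be the lowest band of $h_x$, and put
$$\mathcal E(\mathbf q)=\tfrac12e(q_x)+\tfrac12e(q_y)+e(q_z),\qquad \xi=\mathcal E(\mathbf q)-\mathcal E(0),\qquad \eta=\mathcal E(\mathbf Q)-\mathcal E(\mathbf q+\mathbf Q).$$
Write $\delta_j=d_j-\mathcal E(0)$ for even $j$ and $\delta_j=-d_j-\mathcal E(\mathbf Q)$ for odd $j$. Projection onto the lowest orbital band, with hopping of every range retained, gives the tridiagonal matrix
$$H_{jj}=\begin{cases}d_j+\xi,& j\text{ even},\\-d_j-\eta,& j\text{ odd},\end{cases}\qquad H_{j-1,j}=M_j\,g_{\chi_j}(\mathbf q),\tag{3}$$
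$$g_1=b(q_z)\big[\alpha(q_x)b(q_y)-i\,b(q_x)\alpha(q_y)\big],\qquad g_0=b(q_x)b(q_y)b(q_z).\tag{4}$$
At every depth, $b>0$ and $\alpha(q)$ has the sign of $\sin q$ (Sec. I B). The nearest-neighbor approximation gives $\xi=\eta$ and $M_jg_1=2t_j(\sin q_x-i\sin q_y)$.

**Theorem 1.** *Let $d_j>0$ for all spectators. Choose $0<q_w<\pi$, set $d_0=-\xi(0,0,q_w)$ and $d_L=-\eta(0,0,q_w)$, and suppose that $|d_0|<\xi(\pi,0,0)$ and $|d_L|<\eta(\pi,0,0)$.*

*(a) For all $s>0$ and all $M_j>0$, bands $N$ and $N+1$ of Eq. (3) touch exactly at $(0,0,\pm q_w)$. Both touchings are twofold and lie at zero energy. Their charges are $\pm n$.*

*(b) In the nearest-neighbor approximation, if $d_j=d_{L-j}$ and $M_j=M_{L+1-j}$, no other state has zero energy. The system is then an IWSM of charge $n$.*

Only levels $0$ and $L$ are inverted, and the one path between them crosses $n$ chiral links. Their effective coupling is therefore proportional to $(q_x-iq_y)^n$. No accidental nodes occur, because a Hermitian tridiagonal matrix with nonzero links has no degenerate eigenvalues. The high charge comes from the selection rule of the ladder, so the crystallographic bound does not apply.

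*The IWSM with all bands retained.*—Virtual transitions through higher bands let an atom skip levels of the ladder, so Theorem 1 does not settle the matter for Eq. (1).

We assume that the lowest band of $H_0$ lies below all others by some $\Delta>0$. This holds when the first gap of $h_x$ exceeds three times the width of $e(q)$. At the depth $s=4$ used in Ref. [3], the tabulated Mathieu values are $1.969$ for the gap and $0.345$ for the width [17], so the assumption is met.

Fix numbers $\mu_j=\mu_{L+1-j}>0$ and $D_j=D_{L-j}$, with $D_0=-e''(0)/2$ and $D_j>0$ for spectators. Put $\rho=-e''(\pi)/e''(0)>0$, and for small $\epsilon>0$ set
$$M_j=\epsilon^{2-\chi_j}\mu_j,\qquad d_j=\begin{cases}\epsilon^2(D_j+\sigma_j),& j\text{ even},\\ \epsilon^2(\rho D_j-\sigma_j),& j\text{ odd}.\end{cases}\tag{5}$$
The constants $\sigma_j$, given in Eq. (S4), cancel the second-order Raman shifts. We also allow a compensating term
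$$\mathcal H_Z=\epsilon^2\sum_{j,k}Z_{jk}\,U_{jk}(\mathbf r)\,|j\rangle\langle k| .\tag{6}$$
Here $Z$ is a constant Hermitian matrix, $U_{jk}=1$ for even $j-k$, and $U_{jk}=W_0/g_0(0)$ for odd $j-k$. Let $E_1(\mathbf q)\le E_2(\mathbf q)\le\cdots$ be the continuum bands.

**Theorem 2.** *For every $n\ge1$ and every such choice of parameters, there are $C,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$.*

*(a) The bands of $\mathcal H$ satisfy $E_N<0<E_{N+1}$ outside two balls of radius $C\epsilon^{1+2/n}$ centered at $(0,0,\pm\epsilon)$. The balls carry charges $\pm n$. Inside them, $E_N\le C\epsilon^4$ and $E_{N+1}\ge-C\epsilon^4$.*

*(b) For $n=1$ and $n=2$, $\mathcal H$ is exactly an IWSM of charge $n$, at a Fermi energy $E_F=O(\epsilon^4)$.*

*(c) For any $n$, if $T\ge n-1$, there is a matrix $Z=O(\epsilon^2)$ for which $\mathcal H+\mathcal H_Z$ is exactly an IWSM of charge $n$, at $E_F=0$.*

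Without compensation, a node with $n\ge3$ may split. Part (a) confines the splitting to a vanishing fraction of the node separation. It also confines any band overlap to a fraction $O(\epsilon^2)$ of the inversion energy. Part (c) removes both effects.

*Measuring the chirality I: equilibrium scheme.*—The product of spin polarizations used in Refs. [4,18] fixes the Chern number only modulo two. The ladder gives the full integer. Let $\nu_j(\mathbf q)$ be the zero-temperature population of level $j$ in the $N$ lower bands of Eq. (3). Define $J=\sum_j\ell_j\nu_j$ and write $g_1=|g_1|e^{-i\varphi}$. The total Berry curvature and the Chern number of a $q_z$ layer are (Sec. II B)
$$\boldsymbol\Omega=\nabla\varphi\times\nabla J,\qquad \mathcal C(q_z)=J_{(0,0)}-J_{(\pi,0)}-J_{(0,\pi)}+J_{(\pi,\pi)},\tag{7}$$
where the subscripts give $\mathbf q_\perp=(q_x,q_y)$. A population-based measurement for a different two-dimensional model appears in Ref. [11].

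Both formulas are linear in $J$, and $\varphi$ does not depend on $q_z$. They therefore apply directly to a level-resolved image taken along $z$, with no scan of the detuning. The $q_z$ averages are
$$\overline{\mathcal C}=-nq_w/\pi,\qquad \overline{\nu}_0(\mathbf q_\perp=0)=q_w/\pi .$$
One image thus gives the node positions and the Hall conductance per layer. This inference uses the known phase $\varphi$.

*Measuring the chirality II: dynamical scheme.*—The lower-bound quench spectroscopy of Ref. [3] checks $n$ without using $\varphi$. Near a node, atoms prepared in level $0$ oscillate into level $L$. In the setting of Theorem 1(b), the lowest frequency along the line of sight scales as $|\mathbf q_\perp|^n$ (Sec. IV). For odd $n$, with $\hbar=1$,
$$\omega_{\min}\simeq 2\,\frac{\prod_{j=1}^{n}2t_j}{\prod_{j=1}^{n-1}(d_j+|d_0|)}\;|\mathbf q_\perp|^n .\tag{8}$$
The charge is the slope on a logarithmic plot.

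*Conclusion.*—A multilevel Raman lattice supports a single pair of Weyl nodes of any charge, and the two-point Fermi surface can be made exact in the continuum. The minimal scheme needs four sublevels for $n=2$ or $3$. The ten sublevels of $^{40}$K with $F=9/2$ reach $n=9$.

Theorem 2(c) is an existence result. It uses about $3n$ levels and tuned couplings between nonadjacent ones, which a given atom may not offer. We have not estimated $\epsilon_0$, and we have not treated heating or collisions.

# Supplementary Material

Here we derive the model, prove Theorems 1 and 2, and obtain the measurement formulas. The letters $c,C$ denote positive constants independent of $\epsilon$.

## I. The Ladder Model

### A. Laser couplings

In laboratory coordinates $(x_0,y_0,z_0)$, the setup of Ref. [3] has a bias field along $x_0$ and three optical fields of different frequencies:
$$\mathbf E_1\propto\hat{\mathbf y}\sin k_0x_0-\hat{\mathbf x}\sin k_0y_0,\qquad \mathbf E_2\propto\hat{\mathbf z}(\cos k_0x_0+\cos k_0y_0),\qquad \mathbf E_3\propto(\hat{\mathbf x}+i\hat{\mathbf y})\cos k_0z_0 .$$
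For a far-detuned alkali atom the Raman operator is the vector light shift. Its matrix elements on different Zeeman links differ only by constant factors. Set $x,y=k_0(x_0\mp y_0)/2$ and $z=k_0z_0$.

A tone of $\mathbf E_3$ that drives a link together with $\mathbf E_1$ gives the coupling of Ref. [3],
$$(\sin k_0x_0-i\sin k_0y_0)\cos k_0z_0=(1+i)W_1 .$$
A tone that drives it together with $\mathbf E_2$ gives
$$(\cos k_0x_0+\cos k_0y_0)\cos k_0z_0=2W_0 ,$$
a potential also used in Ref. [5]. The ladder has no loops, so constant phases can be absorbed into the states $|j\rangle$. Dropping off-resonant terms gives Eq. (1).

### B. Lowest-band matrix elements

We use these standard facts about the Mathieu operator with $s>0$ [17].

- The eigenvalue $e(q)$ is simple, even and analytic.
- It satisfies $e'>0$ on $(0,\pi)$ and $e''(0)>0>e''(\pi)$.
- The Bloch state $\psi_0$ is even and positive. The state $\psi_\pi$ is even, and positive on $(-\pi/2,\pi/2)$.

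Normalize $\psi_q$ on one cell, with $\psi_q(x+\pi)=e^{iq}\psi_q(x)$. Its current is ${\rm Im}(\bar\psi_q\psi_q')=e'(q)/2$, so $\psi_q$ has no zeros for $0<|q|<\pi$. We may therefore choose $\psi_q(0)>0$ for all $q$. Then $\psi_q(-x)=\bar\psi_q(x)=\psi_{-q}(x)$. Define
$$\langle\psi_q|\sin x|\psi_{q+\pi}\rangle=-i\alpha(q),\qquad\langle\psi_q|\cos x|\psi_{q+\pi}\rangle=b(q).$$

**Lemma 1.** *The function $b$ is even and positive. The function $\alpha$ is odd, is positive on $(0,\pi)$, vanishes at $0$ and $\pi$, and has $\alpha'(0)>0$.*

*Proof.* The parities follow from $\psi_{-q}=\bar\psi_q$. For $0<q<\pi$, write $\psi_q=|\psi_q|e^{i\theta_q}$ with $\theta_q(0)=0$. Then $\theta_q'=e'(q)/(2|\psi_q|^2)>0$. The Bloch condition gives $\theta_q(\pi/2)=q/2$ modulo $\pi$, and continuity from $q=0$ makes this an equality.

Hence $\vartheta=\theta_q+\theta_{\pi-q}$ increases from $0$ to $\pi/2$ on $[0,\pi/2]$. Since $\psi_{q+\pi}=\bar\psi_{\pi-q}$,
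$$\alpha=2\int_0^{\pi/2}|\psi_q\psi_{\pi-q}|\sin x\sin\vartheta\,dx>0,\qquad b=2\int_0^{\pi/2}|\psi_q\psi_{\pi-q}|\cos x\cos\vartheta\,dx>0 .$$
At $q=0$ and $q=\pi$, the product $\psi_0\psi_\pi$ is even and positive inside the cell, so $\alpha=0$ and $b>0$. For small $q>0$ we have $e'(q)\ge cq$, hence $\vartheta\ge cqx$ and $\alpha(q)\ge cq$. ∎

By separability, $W_0$ has matrix element $g_0$, and $W_1$ has matrix element $\mp ig_1$ on alternate links. We absorb the factors $\mp i$ into the states, here and in Eq. (6). This gives Eqs. (3) and (4).

## II. Weyl Nodes in the Lowest Band

### A. Band touchings

By Lemma 1, $g_0$ never vanishes, and $g_1$ vanishes only on the four lines $q_x,q_y\in\{0,\pi\}$. Away from these lines every link is nonzero. The eigenvalue equation then determines an eigenvector from its first component, so every eigenvalue is simple.

On the four lines the matrix is diagonal, except for one $2\times2$ spectator block when $n$ is even. That block has negative determinant. The spectators therefore supply $N-1$ positive and $N-1$ negative eigenvalues. The other two eigenvalues are $H_{00}$ and $H_{LL}$. Monotonicity of $e$ and the hypotheses of Theorem 1 give three cases:

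- $H_{00}<0<H_{LL}$ for $\mathbf q_\perp=0$ and $|q_z|<q_w$.
- $H_{00}=H_{LL}=0$ at $(0,0,\pm q_w)$.
- $H_{LL}<0<H_{00}$ everywhere else on the four lines.

Thus bands $N$ and $N+1$ touch only at the two stated points, and both touchings are twofold.

### B. Charges

Let $\hat\ell={\rm diag}(\ell_j)$. Off the four lines, $H=e^{i\varphi\hat\ell}H_{\rm R}e^{-i\varphi\hat\ell}$ with $H_{\rm R}$ real. The eigenvectors are locally $u_a=e^{i\varphi\hat\ell}r_a$ with $r_a$ real. The Berry connection is therefore
$$i\sum_{a\le N}\langle u_a|\nabla u_a\rangle=-J\,\nabla\varphi ,$$
and its curl is the first formula of Eq. (7).

By Lemma 1, $\varphi$ winds by $+2\pi$ around the lines $(0,0)$ and $(\pi,\pi)$, and by $-2\pi$ around the other two. Both $J$ and $\boldsymbol\Omega$ are smooth away from the nodes. Stokes' theorem on a $q_z$ layer with four small disks removed gives the second formula of Eq. (7).

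On a small sphere around a node, the same argument gives the charge as $J(\text{north pole})-J(\text{south pole})$. On the four lines the spectators contribute a constant to $J$, because the two levels of the $2\times2$ block have equal $\ell_j$. The remaining filled level is $0$ between the nodes and $L$ elsewhere. The charge at $\pm q_w$ is thus $\pm(\ell_L-\ell_0)=\pm n$, which proves Theorem 1(a). It also follows that $\mathcal C=-n$ between the nodes and $\mathcal C=0$ outside.

### C. Fermi surface

**Lemma 2.** *Let a Hermitian tridiagonal matrix have diagonal $(-1)^jv_j$ and upper entries $x_j$. Suppose that $v_j=v_{L-j}$, $|x_j|=|x_{L+1-j}|$, and $v_j>0$ for spectators. Then its spectator block $B$ has $N-1$ eigenvalues of each sign, and every principal block of $B$ is invertible. The Schur complement on levels $0$ and $L$ is*
$$F=\begin{pmatrix}A&G\\ \bar G&-A\end{pmatrix},\qquad G=\frac{x_1x_2\cdots x_L}{\det B_{[1,L-1]}} ,\tag{S1}$$
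*where an empty determinant equals one.*

*Proof.* Any principal block of $B$ is positive definite on its even levels and negative definite on its odd levels. These subspaces are complementary, so the min–max principle gives the claims about $B$.

The formula for $G$ is the cofactor formula for the corner entry of a tridiagonal inverse, with $L$ odd. The diagonal entries of $F$ depend only on the moduli $|x_j|$, so to compare them we may take $x_j\ge0$. The map $|j\rangle\mapsto(-1)^j|L-j\rangle$ then reverses the sign of the matrix and exchanges levels $0$ and $L$. Hence $F_{LL}=-F_{00}$. ∎

Block elimination writes the matrix as
$$X^\dagger(F\oplus B)X,\tag{S2}$$
with $X$ invertible and continuous in the entries. The eigenvalues of $F$ are $\pm(A^2+|G|^2)^{1/2}$. By Sylvester's law of inertia, the matrix has $N$ eigenvalues of each sign unless $A=G=0$.

In Theorem 1(b), Lemma 2 applies with $v_j=d_j+\xi$. Off the four lines $G\ne0$, and Sec. II A covers the lines. This proves Theorem 1(b).

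## III. The Continuum Hamiltonian

We study $\mathcal H+\mathcal H_Z$ with $\|Z\|\le1$. At momentum $\mathbf q$ it acts on a fixed space of functions, periodic for even $j$ and antiperiodic for odd $j$, with $-i\nabla$ replaced by $-i\nabla+\mathbf q/\pi$. Reduction to a finite matrix near a degeneracy is a standard step, also used in Ref. [15].

### A. Large momenta

Let $\Pi$ project onto the lowest-band states of the $N$ odd levels. The Raman terms of Eq. (1) have norm $O(\epsilon)$ and connect only levels of opposite parity. On the range of $\Pi$ the Hamiltonian is therefore at most $-\eta+C\epsilon^2$.

Write a vector in the kernel of $\Pi$ as $f+f'$, with $f$ in the lowest band of the even levels and $f'$ in the higher bands. For small $\epsilon$ its energy is at least
$$(\xi-C\epsilon^2)\|f\|^2+(\Delta-C\epsilon)\|f'\|^2-2C\epsilon\|f\|\|f'\|\ \ge\ (\xi-C'\epsilon^2)\|f\|^2+\tfrac{\Delta}{4}\|f'\|^2 .$$
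On the Brillouin zone, $\xi,\eta\ge c|\mathbf q|^2$. The min–max principle thus gives a constant $R>2$, independent of $\epsilon$, such that
$$E_N<0<E_{N+1}\qquad\text{for }|\mathbf q|\ge R\epsilon .\tag{S3}$$

### B. Effective Hamiltonian at small momenta

Put $\mathbf q=\epsilon\mathbf p$ with $|\mathbf p|\le R$. At $\epsilon=0$ the kernel of the Hamiltonian is spanned by $2N$ real states $\phi_j$. These are the band-bottom states of the even levels and the band-top states of the odd levels. The rest of the spectrum is at least $\Delta$. Let $P_0$ project onto the kernel, and let $\mathcal R$ be the inverse on its complement.

The perturbation is polynomial in $(\epsilon,\mathbf p,Z)$, with relatively bounded coefficients. The projector $P$ onto the lowest $2N$ states is therefore analytic for small $\epsilon$ [19]. So is the isometry $\iota=PP_0(P_0PP_0)^{-1/2}$. The matrix $H_{\rm eff}=\iota^\dagger(\mathcal H+\mathcal H_Z)\iota$ has exactly the eigenvalues $E_1,\dots,E_{2N}$.

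Write the perturbation as $\epsilon V_1+\epsilon^2V_2$, where $V_1$ contains the linear kinetic term and the chiral links. We have $P_0V_1P_0=0$, because $e'(0)=e'(\pi)=\alpha(0)=0$. The leading term of $H_{\rm eff}$ is then $\epsilon^2P_0(V_2-V_1\mathcal RV_1)P_0$. It has four kinds of contribution.

1. The purely kinetic terms give the band curvatures. These are $\xi_2=\tfrac14e''(0)(p_x^2+p_y^2+2p_z^2)$ for even $j$ and $-\rho\xi_2$ for odd $j$.
2. The mixed kinetic and Raman terms give the linear part of $\mu_jg_1$. This is $\mu_j\alpha'(0)b(0)^2w$, where $w=p_x-ip_y$.
3. Two chiral couplings could connect $j$ to $j+2$ through $\langle\phi_j|W_1\mathcal RW_1|\phi_{j+2}\rangle$. This element vanishes, because a quarter turn about $z$ preserves $\mathcal R$ and each $\phi_j$ but multiplies $W_1$ by $-i$. What remains is a diagonal shift $-\sigma_j$, with
$$\sigma_j=\langle\phi_j|W_1\mathcal R\overline{W}_1|\phi_j\rangle\sum_{k\in\{j,j+1\}}\chi_k\mu_k^2 .\tag{S4}$$
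Here $\mathcal R$ acts on a neighboring level and absent links are omitted. The order of $W_1$ and $\overline W_1$ is immaterial because $\mathcal R$ and $\phi_j$ are real.
4. The detunings, the link $W_0$ and the matrix $Z$ enter directly through $V_2$.

The inversion $\mathbf r\to-\mathbf r$ fixes each $\phi_j$, reverses $V_1$ and preserves $V_2$. Hence $H_{\rm eff}$ is even in $\epsilon$. With Eq. (5) we obtain
$$\epsilon^{-2}H_{\rm eff}=SK(\mathbf p)S+Z+O(\epsilon^2),\tag{S5}$$
and the error bound also holds for any fixed number of derivatives in $\mathbf p$ and $Z$.

The diagonal matrix $S$ equals $1$ on even levels and $\sqrt\rho$ on odd levels. The matrix $K$ satisfies Lemma 2 with $v_j=D_j+\xi_2$. Its links are $x_j=\mu_j\alpha'(0)b(0)^2w/\sqrt\rho$ when $\chi_j=1$, and $x_j=\mu_jb(0)^3/\sqrt\rho$ when $\chi_j=0$. By Lemma 1 these coefficients are nonzero.

### C. Proof of Theorem 2(a)

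We allow any $Z=O(\epsilon^2)$, since this is needed below. On $|\mathbf p|\le R$, Eq. (S1) applied to $K$ gives
$$|G|\ge c|w|^n,\qquad A=\tfrac12e''(0)(p_z^2-1)+O(|w|^2).$$
The second relation holds because every link attached to level $0$ or $L$ is chiral.

Let $r$ be the distance from $\mathbf p$ to the nearer of $\pm\hat{\mathbf z}$. If $|w|$ exceeds a small fixed multiple of $r$, then $|G|\ge cr^n$. Otherwise $|A|\ge cr$. In Eq. (S2), the matrices $X^{\pm1}$ and $B^{-1}$ are bounded on the ball. So the $N$th eigenvalue of $SKS$ is at most $-cr^n$, and the next is at least $cr^n$. Equation (S5) yields
$$\epsilon^{-2}E_N\le-cr^n+C\epsilon^2,\qquad\epsilon^{-2}E_{N+1}\ge cr^n-C\epsilon^2 .\tag{S6}$$
Together with Eq. (S3), this proves the stated energy bounds.

On a sphere of small fixed radius about $\pm\hat{\mathbf z}$, the gap stays open along the straight path from $\epsilon^{-2}H_{\rm eff}$ to $SKS$. The argument of Sec. II B gives charge $\pm n$ for $SKS$. The map $\iota$ identifies the filled bundle of $H_{\rm eff}$ with that of the continuum operator, so the latter has the same charges. ∎

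### D. Proof of Theorem 2(b) and (c)

The reflection $z\to-z$ is a symmetry for every $Z$. By Eqs. (S3) and (S6), it therefore suffices to study a small fixed neighborhood of $\mathbf p=\hat{\mathbf z}$.

For small $(Z,\epsilon)$, the spectator block of $\epsilon^{-2}S^{-1}H_{\rm eff}S^{-1}$ still has $N-1$ eigenvalues of each sign. Write its Schur complement as
$$F=\begin{pmatrix}A_1&G\\ \bar G&-A_2\end{pmatrix}.$$
At $(Z,\epsilon)=(0,0)$ we have $A_1=A_2=A$ and $\partial_{p_z}A\ne0$. So for small $(Z,\epsilon)$, the surface $A_1=0$ is an analytic graph over $\mathbf p_\perp$. Let $\tilde G(\mathbf p_\perp)$ and $\tilde A(\mathbf p_\perp)$ be the restrictions of $G$ and $A_2$ to it. At $(Z,\epsilon)=(0,0)$, $\tilde A$ vanishes identically and $\tilde G$ is $w^n$ times a nonvanishing function.

**A sufficient condition.** Suppose that $Z=O(\epsilon^2)$ and that
$$\text{all Taylor coefficients of }\tilde G\text{ and }\tilde A\text{ of degree less than }n\text{ vanish at }\mathbf p_\perp=0 .\tag{S7}$$
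The $n$th derivatives differ from their unperturbed values by $O(\epsilon^2)$. Taylor's theorem then gives $|\tilde A|\le C\epsilon^2|w|^n$ and $|\tilde G|\ge c|w|^n$.

Use $(\mathbf p_\perp,A_1)$ as coordinates. Then $A_2=\tilde A+[1+O(\epsilon^2)]A_1$ and $G=\tilde G+O(A_1)$. For small $\epsilon$ it follows that
$$-\det F=A_1A_2+|G|^2\ \ge\ \tfrac12A_1^2-\tilde A^2+|G|^2\ \ge\ c\,(A_1^2+|w|^{2n}).$$
Thus $F$ has one eigenvalue of each sign, except at the single point $w=A_1=0$, where $F=0$. By inertia, $E_N<0<E_{N+1}$ except at this point, where exactly these two bands vanish. Section III C gives its charge as $n$. The reflection gives the second node at the same energy, so Eq. (S7) implies an IWSM of charge $n$.

**Part (b).** Take $Z=-\lambda\mathbb 1$, which only shifts the zero of energy to $E_F=\epsilon^2\lambda$. The quarter turn, combined with a phase on each level, is then a symmetry. It leaves $\tilde A$ invariant and multiplies $\tilde G$ by $(-i)^n$.

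For $n=1,2$ this forces $\tilde G(0)=0$. For $n=2$ the half turn also removes all linear terms. So Eq. (S7) reduces to the single equation $\tilde A(0)=0$. By Eq. (S5),
$$\tilde A(0)=(1+\rho^{-1})\lambda+O(\epsilon^2).$$
The implicit function theorem gives a solution $\lambda=O(\epsilon^2)$. ∎

**Part (c).** The coefficients in Eq. (S7) are analytic in $(Z,\epsilon)$, even in $\epsilon$, and zero at $(0,0)$. By the implicit function theorem, a solution $Z=O(\epsilon^2)$ exists if their derivative in $Z$ is surjective at $(0,0)$. We now check this.

Let $y_0$ be the vector that equals $1$ on level $0$ and $0$ on level $L$, and for which $Ky_0$ vanishes on all spectators. Define $y_L$ with the two levels exchanged. With $Z'=S^{-1}ZS^{-1}$, the first variation of the Schur complement is
$$\delta F_{ab}=y_a^\dagger Z'y_b,\qquad a,b\in\{0,L\}.$$
Since $K$ is tridiagonal, $y_0$ vanishes on levels $j\ge L$ and $y_L$ vanishes on levels $j\le0$. The cofactor formula gives
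$$y_0(j)\sim\bar w^{\,\ell_j}\quad(0\le j<L),\qquad y_0(-k)\sim w^k,\qquad y_L(L+k)\sim\bar w^{\,k}\quad(0\le k\le T).$$
Here $\sim$ means equality up to a real analytic factor. That factor is a nonzero constant times a ratio of principal minors of $B$, so by Lemma 2 it does not vanish.

Varying $Z$ also moves the surface $A_1=0$. This changes $\tilde G$ only at order $|w|^n$, because $\partial_{p_z}G=O(|w|^n)$. Including the motion of the surface, $\delta\tilde A=\delta A_2-\delta A_1$. Now consider two families of entries.

- The entry $Z'_{j,L+k}$, with $0\le j<L$, gives $\delta\tilde G\sim Z'_{j,L+k}\,w^{\ell_j}\bar w^{\,k}$, up to terms of order $|w|^n$. Since $T\ge n-1$, every monomial of degree less than $n$ occurs as a leading term with an arbitrary complex coefficient. Working upward in degree, we can prescribe all the coefficients of $\delta\tilde G$ in Eq. (S7).
- The entry $Z'_{-k,-l}$, with $k,l\ge0$, changes neither $G$ nor $A_2$ at first order. Together with its Hermitian conjugate it gives $\delta A_1\sim{\rm Re}\,(Z'_{-k,-l}\,\bar w^{\,k}w^l)$. These leading terms span the real polynomials of degree less than $n$. We can therefore prescribe the coefficients of $\delta\tilde A$ without disturbing those of $\delta\tilde G$.

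The derivative is surjective, which proves part (c). ∎

## IV. Quench Frequency

Consider the setting of Theorem 1(b) near a node. Levels $0$ and $L$ couple to the spectators with amplitude $O(|\mathbf q_\perp|)$. Eliminating the spectators at a small energy $E$ gives
$$\det\big(F-E\,[\mathbb 1+O(q_\perp^2)]\big)=0 .$$
The two central bands are therefore separated by
$$\omega=2\sqrt{A^2+|G|^2}\;[1+O(q_\perp^2)] .$$
An atom in level $0$ has weight $1-O(q_\perp^2)$ in these bands, so it oscillates at this frequency.

At each small $\mathbf q_\perp$, the function $A$ vanishes at some $q_z$ near $q_w$. Hence $\omega_{\min}\simeq2|G|\propto|\mathbf q_\perp|^n$ as $\mathbf q_\perp\to0$. For odd $n$, the block $B_{[1,L-1]}$ is diagonal at the node, with entries $\pm(d_j+|d_0|)$. Equation (S1) then gives Eq. (8).
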